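\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exam}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\s}{\mathfrak s}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fW}{\mathfrak W}
\newcommand{\scE}{\mathcal E}
\newcommand{\scK}{\mathcal K}
\newcommand{\bL}{\overline L}
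\DeclareMathOperator{\cent}{Cent}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{id}

\begin{document}

\title[The centroid of root graded Lie algebras]
{THE CENTROID OF ROOT GRADED LIE ALGEBRAS\\ IN ALL RANKS AND OVER RINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the centroid of Lie algebras graded by any irreducible
locally finite root system, including BC$_1$ and BC$_2$, over any
commutative ring, provided that $2$ is invertible in types A$_1$, C and
BC. The proviso cannot be dropped. We also treat Lie algebras generated
as an ideal by an integrable $\mathfrak{sl}_2$-triple, and extended
affine Lie algebras, tame or not.
\end{abstract}

\maketitle

\section{Introduction}

The centroid $\cent(L)$ of a Lie algebra $L$ consists of the linear maps
$\chi$ with $\chi([x,y])=[x,\chi(y)]$ for all $x,y\in L$. When $L$ is
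perfect, it is the largest ring of scalars over which $L$ is defined. It
is needed to rebuild an extended affine Lie algebra (EALA) from its core
\cite{N2}, and this is one reason to want the centroid of Lie algebras
graded by root systems, a class that contains those cores.

Benkart and Neher \cite{BN} expressed the centroid of a root graded Lie
algebra through the centre of its coordinate algebra. Their theorems
\cite[Thms.~5.15, 5.18]{BN} concern finite root systems and fields of
characteristic $0$. They rest on the coordinatization theorems, and they
leave aside the types BC$_1$ and BC$_2$, which were classified in
\cite{BS} and \cite{ABG}. Root graded Lie algebras are also studied for
infinite root systems and over rings (see \cite{N1}, \cite[Sec.~5]{N3},
\cite{Y}), including rings in which $2$ and $3$ are not invertible
(\cite{W}, \cite{DW}). We know of no determination of the centroid in
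that generality.

Our main result, Theorem \ref{main}, gives one, without using
coordinates. A long root of the grading subalgebra provides an
$\mathfrak{sl}_2$-triple $(e,h,f)$ and a grading $L=\bigoplus L(i)$ by the
eigenvalues of $\ad h$. We show that $\chi\mapsto\chi(e)$ embeds
$\cent(L)$ in
\[
\fZ(L)=\{z\in L(2)\mid [e,z]=0,\ [[z,f],L(0)]=0\},
\]
and we identify the image. It is all of $\fZ(L)$ when $L$ is centreless.
When $2$ is invertible, the same is true for centrally closed $L$,
because the only obstruction lies in $\Hom(H_2(L),Z(L))$. (The grading
subalgebra of type D$_1$ contains no triple, and Proposition
\ref{gradelt} gives the answer there.) The rank is arbitrary. The only
condition on the base ring is that $2$ be invertible in types A$_1$, C
and BC. Without it the description is false for each of these types
(Proposition \ref{sharp}), and we do not offer a substitute.

In characteristic $0$ the root system can be dispensed with. Theorem
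\ref{general} describes the centroid of every Lie algebra that is
generated as an ideal by an integrable $\mathfrak{sl}_2$-triple, and it
contains a theorem of Brylinski and Kostant on nilpotent elements.
Finally, Theorem \ref{eala} sharpens the other main result of
\cite{BN}. It removes tameness and shows that the centroid of an EALA
$\scE$ has dimension $1+(\dim Z(\scE))^2$.

\section{Centroids of graded Lie algebras}

\subsection{Central extensions}

Lie algebras are over a unital commutative associative ring $\K$. We
write $Z(L)$ for the centre of $L$ and $C_L(x)$ for the centralizer of
$x$. A linear map lies in $\cent(L)$ as soon as it commutes with $\ad y$
for all $y$ in a generating set. The kernel of an element of $\cent(L)$
is an ideal.

Suppose $L$ is perfect. Then $\bL=L/Z(L)$ is centreless, and the natural
map $\cent(L)\to\cent(\bL)$ is injective \cite[Lem.~2.7]{BN}. We say that
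the elements of its image \emph{lift}. For $\chi\in\cent(\bL)$ and
$x,y\in L$, the symbol $[\chi x,y]$ denotes the element $[x',y]$ of $L$,
where $x'$ is any preimage of $\chi(\bar x)$. The map
\begin{equation}\label{B}
B_\chi(x,y)=[\chi x,y]-[x,\chi y]
\end{equation}
takes values in $Z(L)$. Expanding $[w,B_\chi(x,y)]=0$ gives
$B_\chi([w,x],y)+B_\chi(x,[w,y])=0$. Hence its \emph{radical}
$\{x\mid B_\chi(x,L)=0\}$ is an ideal.

Recall that $H_2(L)$ is the kernel of the bracket $\bigwedge^2L\to L$
modulo the span of the elements
$[x,y]\wedge w+[y,w]\wedge x+[w,x]\wedge y$. It vanishes exactly when
the perfect Lie algebra $L$ is \emph{centrally closed}, that is, its own
universal central extension.

\begin{lem}\label{lift}
Let $L=\bigoplus_\ga L_\ga$ be a perfect Lie algebra graded by an abelian
group. Assume that the $L_\ga$ with $\ga\ne0$ generate $L$ and that
$Z(L)\subseteq L_0$. Let $\chi\in\cent(\bL)$ have degree $0$.
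\begin{itemize}
\item[(a)] $\chi$ lifts if and only if
\begin{equation}\label{rel}
\textstyle\sum_t[x_t,y_t]=0\quad\Longrightarrow\quad
\sum_t[\chi x_t,y_t]=0
\end{equation}
for all finite families $x_t\in L_{\ga_t}$, $y_t\in L_{-\ga_t}$ with
$\ga_t\neq0$.
\item[(b)] Suppose $\frac12\in\K$ and $B_\chi(L_\ga,L_{-\ga})=0$ for all
$\ga\ne0$. Then $x\wedge y\mapsto[\chi x,y]$ induces a map
$o(\chi):H_2(L)\to Z(L)$, and $\chi$ lifts if and only if $o(\chi)=0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Necessity is clear. Assume \eqref{rel}. For $\ga\ne0$ we identify
$L_\ga$ with $\bL_\ga$ and let $\tilde\chi=\chi$ there. On
$L_0=\sum_{\ga\ne0}[L_\ga,L_{-\ga}]$ we set
$\tilde\chi(\sum[x_t,y_t])=\sum[\chi x_t,y_t]$. Then $\tilde\chi$ induces
$\chi$. Let $x$ be homogeneous and $y\in L_\ga$, $\ga\ne0$. If $x$ has
degree $-\ga$, then $\tilde\chi[x,y]=[\tilde\chi x,y]$ by definition.
Otherwise the two sides have the same nonzero degree and agree modulo
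$Z(L)$, so they are equal. Thus $\tilde\chi\in\cent(L)$.

(b) We have $B_\chi(L_\ga,L_\delta)\subseteq Z(L)\cap L_{\ga+\delta}$.
So the radical of $B_\chi$ contains every $L_\ga$ with $\ga\ne0$, and
$B_\chi=0$. It follows that $[\chi x,x]=0$, so
$x\wedge y\mapsto[\chi x,y]$ is well defined. It sends
$[x,y]\wedge w+[y,w]\wedge x+[w,x]\wedge y$ to
\[
[[\chi x,y],w]+[[y,w],\chi x]+[[w,\chi x],y]=0,
\]
and it sends the kernel of the bracket into $Z(L)$. If $\chi$ lifts, the
map factors through the bracket, so $o(\chi)=0$. If $o(\chi)=0$, then
\eqref{rel} holds.
\end{proof}

\subsection{Gradings by an inner derivation}

Let $L=\bigoplus_{i\in\Z}L(i)$ be graded and put
$X=\bigoplus_{i\ne0}L(i)$. The subalgebra generated by $X$ is an ideal.
We call $h\in L(0)$ a \emph{grading element} if $\ad h$ acts on $L(i)$ as
multiplication by $i$, every $i\ne0$ with $L(i)\ne0$ is invertible in
$\K$, and $X$ generates $L$. In that case $L$ is perfect and
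$Z(L)\subseteq L(0)$.

For $d\in Z(L(0))$ define $\chi_d\in\End(X)$ by $\chi_dx=i^{-1}[d,x]$ for
$x\in L(i)$. The map $\chi=\chi_d$ commutes with $\ad L(0)$. Since
$\ad d$ is a derivation,
\begin{equation}\label{leib}
i[\chi x,y]+j[x,\chi y]=(i+j)\chi[x,y]
\qquad(x\in L(i),\ y\in L(j),\ i,j\ne0),
\end{equation}
where the right side is read as $0$ if $i+j=0$. Set
\[
\fD(L)=\{d\in Z(L(0))\mid[\chi_dx,y]=[x,\chi_dy]
\text{ for all }x,y\in X\}.
\]
By \eqref{leib}, the condition is automatic for elements $x,y$ of
opposite degrees.

\begin{prop}\label{gradelt}
Suppose $\frac12\in\K$ and $L$ has a grading element $h$. Every element
of $\cent(L)$ preserves the grading. For $d\in\fD(L)$, the map $\chi_d$
extends uniquely to an element of $\cent(\bL)$, again denoted $\chi_d$.
The sequence
\[
0\longrightarrow\cent(L)\longrightarrow\fD(L)/Z(L)\longrightarrow
\Hom_\K(H_2(L),Z(L)),
\]
with maps $\chi\mapsto\chi(h)$ and $d\mapsto o(\chi_d)$, is exact.
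\end{prop}

\begin{proof}
Let $\chi\in\cent(L)$ and $d=\chi(h)$. Since $\chi$ commutes with
$\ad h$, it preserves $L(0)=C_L(h)$. From $\chi[h,x]=[d,x]$ we see that
$d\in Z(L(0))$ and $\chi|_X=\chi_d$. Hence $\chi$ preserves the grading
and $d\in\fD(L)$. If $d$ is central, then $\chi(X)=0$ and so $\chi=0$.

Now let $d\in\fD(L)$ and $\chi=\chi_d$. By \eqref{leib},
\begin{equation}\label{nonzero}
\chi[x,y]=[\chi x,y]=[x,\chi y]
\qquad(x\in L(i),\ y\in L(j),\ i,j,i+j\neq0).
\end{equation}
We claim that for $x\in L(i)$, $w\in L(-i)$, $y\in L(j)$ with $i,j\ne0$,
\begin{equation}\label{triple}
[[\chi x,w],y]=\chi[[x,w],y].
\end{equation}
Since $[\chi x,w]=-[\chi w,x]$, we may interchange $x$ and $w$ if
necessary and assume $i+j\ne0$. The left side is
$[\chi x,[w,y]]-[w,[\chi x,y]]$. The first term equals $\chi[x,[w,y]]$,
by \eqref{nonzero} if $j\ne i$ and because $\chi$ commutes with
$\ad L(0)$ if $j=i$. Using \eqref{nonzero} twice gives
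$[w,[\chi x,y]]=\chi[w,[x,y]]$. This proves the claim.

Thus if a sum $\sum[x_t,w_t]$ of such brackets is central, so is
$\sum[\chi x_t,w_t]$. We may therefore extend $\chi$ to $\bL(0)$ by
$[x,w]\mapsto[\chi x,w]$. By \eqref{nonzero} and \eqref{triple}, the
extension commutes with $\ad X$ and so lies in $\cent(\bL)$. It is unique
because $X$ generates. By Lemma \ref{lift}(b), it lifts to some
$\tilde\chi\in\cent(L)$ if and only if $o(\chi_d)=0$. In that case
$\tilde\chi(h)-d$ centralizes $X$ and is therefore central.
\end{proof}

\section{Centroids of Lie algebras with an $\mathfrak{sl}_2$-triple}

In this section, except in Lemma \ref{odd}, we assume that
$\frac12\in\K$ and that $L$ has a grading element $h=[e,f]$ with
$e\in L(2)$ and $f\in L(-2)$. We write $E=\ad e$ and $F=\ad f$.

\begin{lem}\label{reduce}
Let $\fZ$ be a submodule of $C_L(e)\cap L(2)$ that contains $\chi(e)$ for
all $\chi\in\cent(L)$ and satisfies $[\fZ,f]\subseteq\fD(L)$. Then
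\begin{equation}\label{seq}
0\longrightarrow\cent(L)\longrightarrow\fZ\longrightarrow
\Hom_\K(H_2(L),Z(L))
\end{equation}
is exact, where the maps are $\chi\mapsto\chi(e)$ and
$z\mapsto o(\chi_{[z,f]})$. In particular, $\cent(L)\cong\fZ$ if $L$ is
centreless or centrally closed.
\end{lem}

\begin{proof}
For $z\in\fZ$ we have $[[z,f],e]=2z$, that is, $\chi_{[z,f]}(e)=z$. So
$z\mapsto[z,f]$ embeds $\fZ$ in $\fD(L)/Z(L)$. It sends $\chi(e)$ to
$\chi(h)$. Now apply Proposition \ref{gradelt}.
\end{proof}

\subsection{Arbitrary weights}

Here $\K=\F$ is a field of characteristic $0$, and $\s$ is the span of an
$\mathfrak{sl}_2$-triple $(e,h,f)$ in $L$. We call the triple
\emph{integrable} if $L$ is a sum of finite-dimensional $\s$-modules. If
in addition $e$ generates $L$ as an ideal, then $h$ is a grading element.

\begin{thm}\label{general}
Let $(e,h,f)$ be an integrable $\mathfrak{sl}_2$-triple such that $e$
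generates $L$ as an ideal. Then \eqref{seq} is exact with $\fZ$ equal to
\[
\fW(L)=\{z\in L(2)\mid [z,C_L(e)]=0,\ [z,L]\subseteq[e,L]\}.
\]
\end{thm}

\begin{proof}
For $\chi\in\cent(L)$ we have $\ad\chi(e)=\chi E=E\chi$, so
$\chi(e)\in\fW(L)$. Let $z\in\fW(L)$ and $d=[z,f]$. By Lemma
\ref{reduce}, it suffices to show that $d\in\fD(L)$. Since $[e,z]=0$,
there is an $\s$-module map $\varphi:\s\to L$ with $\varphi(e)=z$. It
satisfies $\varphi(h)=d$.

We first construct $\psi\in\End_\s(L)$ such that
\begin{equation}\label{psi}
\ad\varphi(u)=\psi\circ\ad u\qquad(u\in\s).
\end{equation}
Let $V\subseteq L$ be an irreducible submodule of highest weight $m$,
with highest and lowest weight vectors $v^+$ and $v^-$. Consider the
module map $\mu:\s\ot V\to L$, $u\ot v\mapsto[\varphi(u),v]$. By the
Clebsch--Gordan formula, its image lies in the isotypic components of
highest weights $m+2$, $m$ and $m-2$. Let $\mu^\pm$ be the component of
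$\mu$ of highest weight $m\pm2$.

The vector $e\ot v^+$ generates the summand of highest weight $m+2$, and
$\mu(e\ot v^+)=[z,v^+]=0$. So $\mu^+=0$. The vector $\mu^-(e\ot v^-)$ has
weight $-(m-2)$, the lowest weight of its isotypic component. It lies in
the image of $E$, because $[z,v^-]$ does. Hence it is $0$. Since
$e\ot v^-$ generates $\s\ot V$, we get $\mu^-=0$. Thus $\mu=0$ if $m=0$,
and for $m\geq1$ the map $\mu$ factors through the action $\s\ot V\to V$.
Writing $L$ as a direct sum of irreducible submodules, we obtain $\psi$.

Taking $u=h$ in \eqref{psi} shows that $d\in Z(L(0))$ and
$\chi_d=\psi|_X$. Consider the $\s$-equivariant maps
\[
B(x,y)=[\psi x,y]-[x,\psi y],\qquad G(x,y)=\psi[x,y]-[x,\psi y].
\]
As $\psi\circ\ad u$ is a derivation,
\[
B([u,x],y)=[u,G(x,y)]=G([u,x],y)+G(x,[u,y]).
\]
Let $V,W\subseteq L$ be nontrivial irreducible submodules, and let
$\pi:L\to U$ be a module map to an irreducible module. Since
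$\dim\Hom_\s(V\ot W,U)\le1$, on $V\ot W$ we have $\pi B=b\tau$ and
$\pi G=g\tau$ for a single map $\tau$ and scalars $b,g$. The pairs
$(u,u')\in\s\oplus\s$ with $\tau\circ(u\ot1+1\ot u')=0$ form a
subalgebra. It contains $((b-g)u,-gu)$ for all $u\in\s$, and hence also
$((b-g)^2u,g^2u)$. If $b\ne0$, it therefore contains $\s\oplus0$ or
$0\oplus\s$, and this forces $\tau=0$. So $\pi B=0$ on $V\ot W$ in every
case. The space $X$ lies in the sum of the nontrivial irreducible
submodules. Hence $B(X,X)=0$ and $d\in\fD(L)$.
\end{proof}

\begin{cor}\label{quadratic}
If, in addition, $L$ has a nondegenerate invariant symmetric bilinear
form, then $\chi\mapsto\chi(e)$ maps $\cent(L)$ bijectively onto
$Z(C_L(e))\cap L(2)$.
\end{cor}

\begin{proof}
As $L$ is perfect, the form forces $Z(L)=0$. We have
$L=[e,L]\oplus C_L(f)=[f,L]\oplus C_L(e)$. An element of $C_L(f)$
orthogonal to $C_L(e)$ is thus orthogonal to $L$, and so
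$C_L(e)^\perp=[e,L]$. If $z$ centralizes $C_L(e)$, then $[z,L]$ is
orthogonal to $C_L(e)$. The second condition defining $\fW(L)$ therefore
follows from the first.
\end{proof}

\begin{rem}
For a finite-dimensional complex simple Lie algebra, the corollary says
that $Z(C_L(e))\cap L(2)=\mathbb Ce$ for every nonzero nilpotent $e$.
This is due to Brylinski and Kostant \cite{BK}. Panyushev
\cite[Sec.~2]{P} gave a short proof, also by means of tensor products of
$\mathfrak{sl}_2$-modules, which relies on the semisimplicity of $L$.
\end{rem}

\subsection{Short gradings}

We return to a ring $\K$. Call the grading \emph{short} if its support
lies in $\{0,\pm1,\pm2\}$ or in $\{0,\pm2,\pm4\}$, and set
\begin{equation}\label{defZ}
\fZ(L)=\{z\in L(2)\mid[e,z]=0,\ [[z,f],L(0)]=0\}.
\end{equation}
For a given $z\in\fZ(L)$ we write $d=[z,f]$ and $P=\ad z$, so that
$\ad d=PF-FP$. The next lemma makes no assumption on $\K$, nor that $X$
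generates $L$.

\begin{lem}\label{odd}
Let $L$ be graded with support in $\{0,\pm1,\pm2\}$. Let $e\in L(2)$ and
$f\in L(-2)$ be such that $h=[e,f]$ acts on $L(i)$ as $i$. For
$z\in\fZ(L)$ define $\chi$ on $T=L(1)\oplus L(-1)$ by $\chi=\pm\ad d$ on
$L(\pm1)$. Then $\chi$ commutes with $\ad L(0)$, and
\[
\chi Ey=Py=E\chi y\quad(y\in L(-1)),\qquad
[\chi x,y]=[x,\chi y]\quad(x,y\in T).
\]
\end{lem}

\begin{proof}
The first assertion holds because $d\in Z(L(0))$. The maps
$E:L(-1)\to L(1)$ and $F:L(1)\to L(-1)$ are mutually inverse. For
$y\in L(-1)$ we have $\chi y=FPy$ and $\chi Ey=PFEy=Py$. This gives the
first identity, and it shows that $\chi$ commutes with $F$ on $L(1)$. For
$x\in L(1)$ we have $0=[d,[x,y]]=[\chi x,y]-[x,\chi y]$. Applying $E$ and
$F$ to this equation gives the second identity on $L(1)\times L(1)$ and
on $L(-1)\times L(-1)$.
\end{proof}

\begin{thm}\label{short}
If $\frac12\in\K$ and the grading is short, then \eqref{seq} is exact
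with $\fZ=\fZ(L)$.
\end{thm}

\begin{proof}
Clearly $\chi(e)\in\fZ(L)$ for $\chi\in\cent(L)$. Let $z\in\fZ(L)$ and
$\chi=\chi_d$, so that $\chi e=z$. By Lemma \ref{reduce}, we must show
that
\begin{equation}\label{goal}
[\chi x,y]=[x,\chi y]\qquad(x\in L(i),\ y\in L(j),\ i,j\neq0).
\end{equation}
This holds if $i+j=0$ or $L(i+j)=0$.

The situation is symmetric in $e$ and $f$. Indeed, $z'=\chi f$ satisfies
$[e,z']=[z,f]=d$ and $[f,d]=2z'$, so $E[f,z']=[h,z']+[f,d]=0$. As $FE=4$
on $L(-4)$, we get $[f,z']=0$. Thus $z'$ plays the role of $z$ for the
triple $(f,-h,e)$ and the reversed grading, and it defines the same map
$\chi$. We may therefore assume $i+j>0$.

Suppose the support lies in $\{0,\pm1,\pm2\}$. Lemma \ref{odd} settles
$(i,j)=(1,1)$. Let $a\in L(2)$ and $y\in L(-1)$. Since $2a=[[a,f],e]$ and
$\chi$ commutes on $T$ with $\ad[a,f]$ and $E$, we have
$\chi[a,y]=[a,\chi y]$. Now \eqref{leib} gives $[\chi a,y]=[a,\chi y]$.

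Suppose the support lies in $\{0,\pm2,\pm4\}$. Then $EF=4$ on $L(4)$, so
$L(2)=N\oplus FL(4)$ with $N=C_L(e)\cap L(2)$. The operator $FE$ acts as
$0$ and $4$ on these summands. Since $EF=2$ on $N$, we have
$N\subseteq[L(0),e]$. Similarly $L(-2)=N'\oplus EL(-4)$ with
$N'\subseteq[L(0),f]$.

\emph{Step 1.} On $L(0)$ we have $P=\chi E$. So for $x\in L(2)$,
\[
2\chi x=PFx-FPx=\chi EFx-FPx=2\chi x+\chi FEx-FPx,
\]
that is, $\chi FEx=FPx$. Hence $\chi$ preserves $FL(4)$. Also
$Px+E\chi x=2\chi Ex$ by \eqref{leib}. If $x\in N$, the first of these
identities gives $Px=0$, and the second then gives $\chi x\in N$. Thus
$\chi$ commutes with $FE$ on $L(2)$, and $FPx=FE\chi x$. It follows that
\[
Px=E\chi x=\chi Ex\qquad(x\in L(2)).
\]
Writing $s\in L(4)$ as $Ex$, we obtain $\chi Fs=FE\chi x=F\chi s$. By
symmetry $\chi Et=E\chi t$ for $t\in L(-4)$. Then \eqref{leib}, applied
to $e$ and $t$, gives $Pt=E\chi t$.

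\emph{Step 2: $(i,j)=(4,-2)$.} By \eqref{leib}, it suffices to show that
$G(s,w)=\chi[s,w]-[\chi s,w]$ vanishes for $s\in L(4)$, $w\in L(-2)$. The
map $G$ is $L(0)$-equivariant, and $G(L(4),f)=0$ by Step 1. So $G(s,w)=0$
for $w\in[L(0),f]$, in particular for $w\in N'$. For $t\in L(-4)$,
\begin{align*}
\chi[s,Et]&=\chi E[s,t]=P[s,t]=[s,Pt]=[s,E\chi t]\\
&=E[s,\chi t]=E[\chi s,t]=[\chi s,Et].
\end{align*}

\emph{Step 3: $(i,j)=(2,2)$.} The map $[\chi x,y]-[x,\chi y]$ is
$L(0)$-equivariant and vanishes for $x=e$ by Step 1. So it vanishes for
$x\in N$. For $x=Fs$ with $s\in L(4)$ we have $[x,y]=-[s,Fy]$, and
\[
\chi[x,y]=-[\chi s,Fy]=[F\chi s,y]=[\chi x,y].
\]
Now \eqref{leib} yields \eqref{goal}.
\end{proof}

\begin{exam}
Shortness is needed. Let $e\in L=\mathfrak{sl}_5(\mathbb C)$ have Jordan
blocks of sizes $3$ and $2$. Then $L(0)$ is a Cartan subalgebra, and both
blocks of $e$ lie in $\fZ(L)$. However, $\cent(L)=\mathbb C\Id$.
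\end{exam}

\section{The centroid of an EALA and of its core}

Let $\scE$ be a Lie algebra over a field $\F$ of characteristic $0$ with
a nondegenerate invariant symmetric bilinear form. Let $H$ be a toral
subalgebra with $\scE_0=H$, and let $R$ be the set of nonzero roots. For
$\al\in R$ there is a unique $t_\al\in H$ with $(t_\al\,|\,\cdot\,)=\al$,
and $[x,y]=(x\,|\,y)t_\al$ for $x\in\scE_\al$, $y\in\scE_{-\al}$. Put
$(\al\,|\,\be)=(t_\al\,|\,t_\be)$ and
$R^\times=\{\al\in R\mid(\al\,|\,\al)\ne0\}$. The \emph{core} $\scK$ is
the subalgebra generated by the $\scE_\al$ with $\al\in R^\times$. We
assume only the following:
\begin{itemize}
\item[(E1)] $R^\times$ is nonempty and is not the union of two nonempty
orthogonal subsets;
\item[(E2)] $R$ lies in the span of $R^\times$.
\end{itemize}
Every EALA, tame or not, has these properties. Indeed, (E1) is an axiom.
Moreover, an isotropic root $\sigma$ is orthogonal to all roots, and
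$\al+\sigma$ is a root for some $\al\in R^\times$ (see
\cite[Ch.~I]{AABGP} and \cite{N2}).

\begin{thm}\label{eala}
Under these assumptions, $\cent(\scK)=\F\Id$ and
\[
\cent(\scE)=\F\Id\,\oplus\,\Hom_\F\big(\scE/[\scE,\scE],\,Z(\scE)\big).
\]
If $\dim H<\infty$, then $\dim\cent(\scE)=1+m^2$, where
$m=\dim Z(\scE)=\dim H-\dim\operatorname{span}_\F R$.
\end{thm}

\begin{proof}
The core is graded by the group generated by $R^\times$. It contains
$t_\al$ for $\al\in R^\times$, and so it is perfect. Hence its centroid
is symmetric with respect to the form \cite[Lem.~2.1(f)]{BN}. The
homogeneous components of an element of $\cent(\scK)$ lie in
$\cent(\scK)$.

Let $0\ne\chi\in\cent(\scK)$ have degree $\sigma$. Since $\chi$ commutes
with $\ad t_\be$, we have $\sigma(t_\be)=0$ for all $\be\in R^\times$,
and hence $(\sigma\,|\,\sigma)=0$. Choose $\al\in R^\times$ and
$x\in\scE_\al$ with $\chi x\ne0$. Then $\al+\sigma\in R^\times$, so there
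is $y\in\scE_{-\al-\sigma}\subseteq\scK$ with
$1=(\chi x\,|\,y)=(x\,|\,\chi y)$. Now
$t_{\al+\sigma}=[\chi x,y]=[x,\chi y]=t_\al$, and $\sigma=0$. Thus
$\cent(\scK)$ preserves the grading. So does $\cent(\scE)$, since it
commutes with $\ad H$.

Let $\chi$ belong to either centroid. For $\al\in R^\times$ and
$x\in\scE_\al$ we have $(\al\,|\,\al)\chi x=[\chi t_\al,x]=\al(\chi
t_\al)x$. So $\chi$ acts on $\scE_\al$ as a scalar $c_\al$, and
$\chi t_\al=c_\al t_\al$. For $\be\in R^\times$ and $y\in\scE_\be$, the
equation $[\chi t_\al,y]=\chi[t_\al,y]$ shows that
$(c_\al-c_\be)(\al\,|\,\be)=0$. By (E1), $\chi$ acts on $\scK$ as a
single scalar $c$. This proves the first assertion.

If $\chi\in\cent(\scE)$, put $\psi=\chi-c\Id$. For $t\in H$, $\al\in R$
and $x\in\scE_\al$ we have $\al(\psi t)x=\al(t)\psi x$. So every
$\al\in R^\times$ vanishes on $\psi(H)$, and by (E2) every $\al\in R$
does. The same equation now gives $\psi(\scE_\al)=0$ for all $\al\in R$.
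Hence $\psi(\scE)\subseteq Z(\scE)$ and $\psi([\scE,\scE])=0$.
Conversely, every map with these two properties lies in the centroid.
Finally, $Z(\scE)$ is the common kernel of the roots in $H$, and
$\scE/[\scE,\scE]\cong H/\sum_{\al\in R}\F t_\al$. Both have dimension
$m$.
\end{proof}

\begin{rem}
For tame EALAs, Benkart and Neher \cite[Cor.~4.13]{BN} proved that $\scK$
is central and that
$\cent(\scE)\cong\F\Id\oplus\Hom_{\mathcal D}(\mathcal D,Z(\scK))$ with
$\mathcal D=\scE/\scK$. Theorem \ref{eala} evaluates the second summand.
Our argument that $\sigma=0$ is that of \cite[Prop.~4.11]{BN}, freed from
the structure theory of tame EALAs.
\end{rem}

\section{Centroids of Lie algebras graded by root systems}

\subsection{Root gradings over a ring}

Let $\De$ be an irreducible locally finite root system with $0\notin\De$.
By \cite{LN}, it is finite or is an infinite rank version of A$_r$,
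B$_r$, C$_r$, D$_r$ or BC$_r$, so we allow $r$ to be infinite. We call
$\De$ \emph{even} if it has type A$_1$, C$_r$ ($r\ge2$, including
B$_2={}$C$_2$) or BC$_r$ ($r\geq1$). In these types some root $\omega$
satisfies $\la\omega,\al^\vee\ra\in2\Z$ for all $\al\in\De$.

Fix a subset $\Si\subseteq\De$ as follows. If $\De$ is not even, $\Si$ is
the set of long roots (all roots, in the simply laced case). In types
A$_1$ and C$_r$ we take $\Si=\De$. If
$\De=\{\pm\ep_i\pm\ep_j,\pm\ep_i,\pm2\ep_i\}$ has type BC$_r$, then $\Si$
is one of the standard subsystems B$_r$, C$_r$, D$_r$, where D$_1$ is
empty.

\begin{defn}\label{rootgraded}
A Lie algebra $L$ over $\K$ is \emph{$\De$-graded} if
\begin{itemize}
\item[(i)] $L=\bigoplus_{\al\in\De\cup\{0\}}L_\al$ is graded by the root
lattice, and $L_0=\sum_{\al\in\De}[L_\al,L_{-\al}]$;
\item[(ii)] there are elements $e_\al\in L_\al$ ($\al\in\Si$) such that
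$h_\al=[e_\al,e_{-\al}]$ acts on each $L_\be$ as $\la\be,\al^\vee\ra$;
\item[(iii)] if $\Si={\rm D}_2$, then $[e_\al,e_\be]=0$ for orthogonal
$\al,\be\in\Si$; if $\Si={\rm D}_1$, then some $h\in L_0$ acts on each
$L_{i\ep_1}$ as $i$.
\end{itemize}
\end{defn}

This includes all the root graded Lie algebras of
\cite[Def.~3.7]{BN}. If $\Si={\rm D}_1$ and $\frac12\in\K$, then $h$ is a
grading element, and Proposition \ref{gradelt} determines the centroid.
\emph{From now on we assume $\Si\ne{\rm D}_1$.}

Choose $\theta\in\Si$ of maximal length. Put $e=e_\theta$,
$f=e_{-\theta}$, $h=[e,f]$, and let $L(i)$ be the sum of the $L_\be$ with
$\la\be,\theta^\vee\ra=i$. If $\Si={\rm D}_2$, use instead
$e=e_\al+e_{\al'}$, $f=e_{-\al}+e_{-\al'}$ and $\al^\vee+\al'^\vee$,
where $\al,\al'=\ep_1\pm\ep_2$. The grading is short. Its support lies in
$\{0,\pm2,\pm4\}$ for $\Si={\rm B}_1,{\rm D}_2$ and in $\{0,\pm1,\pm2\}$
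otherwise. Define $\fZ(L)$ by \eqref{defZ}.

If $\De$ is reduced or $\Si={\rm C}_r$, then $\theta$ has maximal length
in $\De$. In that case $L(2)=L_\theta$, and $L_{\pm\theta}$ centralizes
$L_\be$ for all roots $\be\perp\theta$. Therefore
\begin{equation}\label{simpleZ}
\fZ(L)=\{z\in L_\theta\mid[[z,f],L_0]=0\}.
\end{equation}

\begin{lem}\label{basic}
Let $L$ be $\De$-graded, and assume $\frac12\in\K$ if $\De$ is even.
\begin{itemize}
\item[(a)] $L$ is perfect, $Z(L)\subseteq L_0$, and $\cent(L)$ preserves
every $L_\be$.
\item[(b)] The element $e$ generates $L$ as an ideal. If
$\Si\neq{\rm D}_2$, so does each $e_\al$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\al\in\Si$ and $\be\in\De$. If $\De$ is even, then
$\la\be,\al^\vee\ra\in\{0,\pm1,\pm2,\pm4\}$. If not, then $\Si$ is
irreducible of rank at least $2$, and $\la\be,\al^\vee\ra\in\{0,\pm1\}$
for $\be\ne\pm\al$. In both cases $\Si$ has the same span as $\De$. So
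for each $\be\in\De$ there is $\al\in\Si$ such that $\la\be,\al^\vee\ra$
is a unit.

(a) It follows that $L$ is perfect and that $L_0$ is the common
centralizer of the $h_\al$. Hence $L_0$ contains $Z(L)$ and is preserved
by each $\chi\in\cent(L)$. For $x\in L_\be$ and $\al$ as above,
$\chi x=\la\be,\al^\vee\ra^{-1}[\chi h_\al,x]\in L_\be$.

(b) An ideal containing $e_\al$ contains $h_{\pm\al}$. It then contains
$e_\be$ for every $\be\in\Si\setminus\{\pm\al\}$ not orthogonal to $\al$.
If $\Si$ is irreducible, it contains all $h_\be$ and so equals $L$. For
$\Si={\rm D}_2$, an ideal containing $e$ contains $[h_\al,e]=2e_\al$ and
likewise $2e_{\al'}$. Again it contains all $h_\be$.
\end{proof}

\subsection{Root systems that are not even}

\begin{prop}\label{anyring}
Let $\De$ be not even, let $\K$ be arbitrary, and let $L$ be a centreless
$\De$-graded Lie algebra. For every $z\in\fZ(L)$ there is
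$\chi\in\cent(L)$ with $\chi(e)=z$.
\end{prop}

\begin{proof}
Let $\chi\in\End(T)$ be the map of Lemma \ref{odd}. It preserves root
spaces, since $d\in L_0$. For $x,w\in L(1)$ and $y\in L(-1)$ put
\[
\delta(x,w,y)=[[\chi x,w],y]-\chi[[x,w],y].
\]
By Lemma \ref{odd}, $\delta$ is skew-symmetric in $x$ and $w$. Since
$\chi$ commutes with $\ad[w,y]$, the Jacobi identity gives
\begin{equation}\label{delta}
\delta(x,w,y)=[[\chi x,y],w]-\chi[[x,y],w].
\end{equation}
We will show that $\delta=0$.

Let $x\in L_\al$, $w\in L_\ga$, $y\in L_{-\be}$, and suppose first that
$\al$ or $\be$ is long. We may assume $\al+\ga=\theta$, since otherwise
$[L_\al,L_\ga]=0$. Then $\ga=-s_\theta(\al)$ has the same length as
$\al$. For an invariant inner product, the numbers $(\al\,|\,\be)$ and
$(\ga\,|\,\be)$ are therefore integer multiples of
$\frac12(\theta\,|\,\theta)$. Their sum is
$(\theta\,|\,\be)=\frac12(\theta\,|\,\theta)$, so one of them is at most
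$0$. By skew-symmetry we may assume $(\al\,|\,\be)\le0$. Then $\al-\be$
is longer than $\theta$, so $[L_\al,L_{-\be}]=0$, and $\delta(x,w,y)=0$
by \eqref{delta}.

Now fix a long root $\be$ with $\la\be,\theta^\vee\ra=1$. Every
$a\in L_\theta$ satisfies $a=[e_\be,[e_{-\be},a]]$. In particular,
$\ad e_{-\be}$ is injective on $L_\theta$. For arbitrary $x,w\in L(1)$,
put
\[
a=[x,w],\qquad w'=[e_{-\be},a],\qquad a'=[\chi e_\be,w'].
\]
By the preceding paragraph $\delta(e_\be,w',y)=0$, that is,
$[a',y]=\chi[a,y]$ for all $y\in L(-1)$. Also $\delta(x,w,e_{-\be})=0$,
so that
\[
[[\chi x,w],e_{-\be}]=\chi[a,e_{-\be}]=[a',e_{-\be}].
\]
Hence $[\chi x,w]=a'$, and so $\delta(x,w,y)=0$ for all $y$.

The same argument applies with $L(1)$ and $L(-1)$ interchanged. Together
with \eqref{delta} and Lemma \ref{odd}, this gives
\begin{equation}\label{lts}
[[\chi x,y],w]=\chi[[x,y],w]\qquad(x,y,w\in T).
\end{equation}
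The submodule $T\oplus[T,T]$ is an ideal containing $e_\be$, so it equals
$L$ by Lemma \ref{basic}(b). If $\sum[x_t,y_t]=0$ with $x_t,y_t\in T$,
then $\sum[\chi x_t,y_t]$ centralizes $T$ by \eqref{lts}, and hence is
$0$. We can thus extend $\chi$ to $L$ by $\chi[x,y]=[\chi x,y]$. The
extension commutes with $\ad T$ by \eqref{lts}, so it lies in $\cent(L)$.
Finally, $\chi(e)\in L_\theta$, and Lemma \ref{odd} gives
$[\chi(e),e_{-\be}]=\chi Ee_{-\be}=[z,e_{-\be}]$. Therefore $\chi(e)=z$.
\end{proof}

\begin{rem}
The extension from $T$ to $L$ in the last paragraph is a familiar step.
For rings containing $\frac16$, Allison, Faulkner and Smirnov
\cite[Sec.~4]{AFS} identify the centroid of a Kantor pair with the degree
$0$ centroid of its Kantor Lie algebra. The work above consists in
showing that one commutation condition on the single element $z$ already
implies \eqref{lts}.
\end{rem}

\subsection{The general case}

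\begin{thm}\label{main}
Let $\De$ be an irreducible locally finite root system, and let $L$ be a
$\De$-graded Lie algebra over a commutative ring $\K$, with
$\Si\ne{\rm D}_1$. If $\De$ has type ${\rm A}_1$, ${\rm C}_r$ or
${\rm BC}_r$, assume that $\frac12\in\K$.
\begin{itemize}
\item[(a)] For each $z\in\fZ(L)$ there is a unique $\chi^z\in\cent(\bL)$
with $\chi^z(\bar e)=\bar z$.
\item[(b)] The map $\chi\mapsto\chi(e)$ embeds $\cent(L)$ in $\fZ(L)$.
Its image consists of those $z$ for which
\[
\textstyle\sum_t[x_t,y_t]=0\quad\Longrightarrow\quad
\sum_t[\chi^zx_t,y_t]=0
\]
whenever $x_t\in L_{\al_t}$, $y_t\in L_{-\al_t}$ and $\al_t\in\De$.
\item[(c)] If $\frac12\in\K$, there is an exact sequence
\[
0\longrightarrow\cent(L)\longrightarrow\fZ(L)\longrightarrow
\Hom_\K(H_2(L),Z(L)).
\]
\end{itemize}
In particular, $\cent(L)\cong\fZ(L)$ if $L$ is centreless, or if
$\frac12\in\K$ and $L$ is centrally closed.
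\end{thm}

\begin{proof}
If $\frac12\in\K$, then $h$ is a grading element by Lemma \ref{basic}(b),
and (c) is Theorem \ref{short}.

The algebra $\bL$ is centreless and $\De$-graded, and
$\bar z\in\fZ(\bL)$ for $z\in\fZ(L)$. So $\chi^z$ exists, by (c) applied
to $\bL$ if $\De$ is even and by Proposition \ref{anyring} if it is not.
It is unique by Lemma \ref{basic}(b). This proves (a).

Let $\chi\in\cent(L)$ and $z=\chi(e)$. Then $z\in L(2)$ by Lemma
\ref{basic}(a). Moreover $[e,z]=0$ and $[[z,f],L(0)]=\chi[h,L(0)]=0$, so
$z\in\fZ(L)$. By Lemma \ref{basic}(b), $z$ determines $\chi$, and $\chi$
induces $\chi^z$. Conversely, if $z\in\fZ(L)$ and $\chi^z$ lifts to
$\chi$, then $\chi(e)-z\in Z(L)\cap L(2)=0$. Part (b) now follows from
Lemma \ref{lift}(a), applied to the root grading.
\end{proof}

\begin{rem}
In the cases treated in \cite{BN}, the grading subalgebra $\mathfrak g$
occurs in $L$ with isotypic component $\mathfrak g\ot A$, and $A$ is part
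of a coordinate algebra $\mathfrak a$. For reduced $\De$ and centreless
$L$, comparison with \cite[Cor.~5.16]{BN} shows that
$\fZ(L)=e\ot(Z(\mathfrak a)\cap A)$. The condition in Theorem
\ref{main}(b) corresponds to condition (b) of
\cite[Thms.~5.15, 5.18]{BN}.
\end{rem}

\begin{exam}
That condition cannot be omitted. Let $\F$ have characteristic $0$, let
$A=\F[s,t^{\pm1}]$, and let $\ell(a)$ be the coefficient of $st^{-1}$ in
$a$. Give $L=(\mathfrak{sl}_2\ot A)\oplus\F c$ the bracket with $c$
central and
\[
[x\ot a,y\ot b]=[x,y]\ot ab+\operatorname{tr}(xy)\,
\ell(b\,\partial a/\partial t)\,c.
\]
Then $z=e\ot s$ lies in $\fZ(L)$, and $\chi^z$ is multiplication by $s$.
It does not lift, since $[h\ot t,h\ot t^{-1}]=0$ while
$[h\ot st,h\ot t^{-1}]=2c$.
\end{exam}

For a grading subalgebra of type C$_r$, we can say exactly how far the
coordinate formula of \cite{BN} extends.

\begin{cor}\label{rank2}
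Let $\frac12\in\K$, and let $L$ be a centreless ${\rm BC}_r$-graded Lie
algebra with $\Si={\rm C}_r$ and $r\ge2$. Let $M$ be the
${\rm C}_r$-graded subalgebra generated by the $L_\al$, $\al\in\Si$. Then
restriction gives $\cent(L)\cong\cent(\overline M)$. In particular, for
finite $r\geq2$ over a field of characteristic $0$, we have
$\cent(L)\cong Z(\mathfrak a)\cap A$, where $\mathfrak a$ is the
coordinate algebra of $M$.
\end{cor}

\begin{proof}
Take $\theta=2\ep_1$. By Theorem \ref{main} and \eqref{simpleZ}, it
suffices to show that $d=[z,f]$ centralizes $L_0$ whenever
$z\in L_\theta$ represents $\chi(\bar e)$ for some
$\chi\in\cent(\overline M)$. We have
\[
L_{\ep_i}=[e_{\ep_i-\ep_2},L_{\ep_2}]\quad(i\ne2),\qquad
L_{-\ep_i}=[e_{-2\ep_i},L_{\ep_i}].
\]
So an element of $Z(M)$ that centralizes $L_{\ep_2}$ lies in $Z(L)=0$. By
the Jacobi identity, the first formula also gives
$L_0=M_0+[L_{\ep_2},L_{-\ep_2}]$.

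Consider the map $B_\chi$ of \eqref{B} on $M$. For degree reasons,
$B_\chi(e,M)=B_\chi(e,L_{-\theta})$. This lies in
$Z(M)\cap[L_\theta,L_{-\theta}]$ and so centralizes $L_{\ep_2}$. Hence
$e$ lies in the radical of $B_\chi$, and $B_\chi=0$ by Lemma
\ref{basic}(b). In particular $[d,u]=[h,\chi u]=0$ for $u\in M_0$. As $d$
also centralizes $L_{\pm\ep_2}$, it centralizes $L_0$. The last assertion
follows from \cite[Cor.~5.16]{BN}.
\end{proof}

\begin{exam}
The corollary is false for $r=1$. Let $A$ be the exterior algebra on two
generators over $\mathbb Q$, and let $L$ be $\mathfrak{sl}_3(A)$ modulo
its centre. By \cite[Cor.~5.16]{BN}, $\cent(L)\cong Z(A)$ has dimension
$2$. A coroot of A$_2$ makes $L$ a BC$_1$-graded Lie algebra with
$\Si={\rm C}_1$. The coordinate algebra of $M$ is the Jordan algebra
$A^+$. It is associative, so $\cent(\overline M)\cong A^+$ has dimension
$4$.
\end{exam}

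We close by showing that the hypothesis on $\K$ in Theorem \ref{main} is
exactly what is needed.

\begin{prop}\label{sharp}
Suppose $2$ is not invertible in $\K$.
\begin{itemize}
\item[(a)] For every even $\De$ there is a $\De$-graded Lie algebra over
$\K$ for which $\chi\mapsto\chi(e)$ is not injective.
\item[(b)] For $r\ge2$ there is a centreless ${\rm C}_r$-graded Lie
algebra over $\K$ for which some $z\in\fZ(L)$ is not of the form
$\chi(e)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\F$ be a residue field of $\K$ of characteristic $2$. Let
$\mathfrak g_\Z$ be the Lie ring spanned by a Chevalley basis of type
$\Si$; in infinite rank, take the direct limit.

(a) Let $\omega\in\De$ take even values on all coroots. Give
$M=\mathfrak{sl}_3(\F)$ its $3$-grading by blocks of sizes $1$ and $2$,
placed in degrees $-\omega,0,\omega$. The direct product
$(\mathfrak g_\Z\ot\F)\oplus M$ is $\De$-graded, with the $e_\al$ taken
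in the first factor, because $\la\omega,\al^\vee\ra=0$ in $\F$. The
projection onto $M$ is a nonzero element of the centroid that kills $e$.

(b) Let $A=\F[t]$ and $A_0=\F+\F t$. Let
$L'\subseteq\mathfrak g_\Z\ot A$ be generated by $e_\al\ot A$ for short
$\al$ and $e_\al\ot A_0$ for long $\al$. These are exactly the root
spaces of $L'$. Indeed, the structure constant is $\pm2$ when two short
roots add up to a long one, and long roots are even on coroots. For each
root $\al$ there is a root $\ga\ne-\al$ such that $\ad e_\ga$ is
injective on $L'_\al$. It follows that $Z(L')\subseteq L'_0$ and that
$L=L'/Z(L')$ is centreless and ${\rm C}_r$-graded.

As $L_0$ is abelian, $z=e\ot t$ lies in $\fZ(L)$ by \eqref{simpleZ}.
Suppose $\chi(e)=z$ with $\chi\in\cent(L)$. Then $\chi$ acts on $L(\pm1)$
as $\pm\ad[z,f]$, which is multiplication by $t$. For a root $\be$ with
$\la\be,\theta^\vee\ra=1$ we get
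\[
[\chi(z),e_{-\be}]=\chi[z,e_{-\be}]=[e,e_{-\be}]\ot t^2.
\]
This is impossible, since $[L_\theta,e_{-\be}]=[e,e_{-\be}]\ot A_0$ and
$[e,e_{-\be}]\neq0$.
\end{proof}

\end{document}
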